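# Tuza's conjecture at every radius, and the exact clique-packing threshold, in high-dimensional random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** In every sufficiently large fixed dimension $d$, we prove that the random geometric graph asymptotically almost surely satisfies Tuza's conjecture, whatever the radius. For every graph $F$ and every $d$, we give a variational formula for the fraction of edges covered by a maximum $F$-packing when the average degree is large. For large $d$, almost-perfect $K_t$-packings exist exactly when $t\le d+4$.

## 1. Introduction

Let $\nu_F(G)$ be the maximum number of edge-disjoint copies of $F$ in $G$, and put $\nu=\nu_{K_3}$. Let $\tau(G)$ be the minimum number of edges meeting every triangle. Tuza conjectured that $\tau\le2\nu$. The best general bound is $\tau\le\frac83\nu$ [10]. The conjecture holds asymptotically almost surely (a.a.s.) for Erdős–Rényi graphs [2, 4].

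The random geometric graph $G=G(n,d,r)$ has $n$ independent uniform points as vertices, two being adjacent when their distance is at most $r=r(n)$. All our results hold both on the unit cube and on the unit torus. The dimension is fixed as $n\to\infty$. We write $m=e(G)$, and $V_d$ for the volume of the unit ball. Graphs $F$ have at least one edge and no isolated vertices.

### Previous results

The best previous results I know for this model are due to Bennett, Cushman, Dudek and Pérez-Giménez [1].

* **[1, Corollary 3].** For each $d$ there are $\kappa_1,\kappa_2,\kappa_3>0$ such that $\tau\le2\nu$ a.a.s. for $r\in[0,\kappa_3]\setminus[\kappa_1n^{-1/d},\kappa_2n^{-1/d}]$. Their Question 1 asks about the excluded window.
* **[1, Theorems 2 and 4].** When $nr^d$ is large and $r$ is small, there are almost-perfect $F$-packings if $F=K_3$, or if $F$ lies in a blow-up of a unit-distance graph in $\mathbb R^d$. The latter includes $K_t$ for $t\le d+1$. They credit Burggraf with the case of triangles in the plane.
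* **[1, Theorem 6].** As $t\to\infty$, a $K_t$-packing covers at most a $\rho_d+o(1)$ fraction of the edges. Here $\rho_dV_d$ is the volume common to two unit balls with centres at distance 1, so $\rho_d=(\sqrt3/2+o(1))^d$.

Their Question 2 asks for the least dimension $d_0(F)$ admitting almost-perfect $F$-packings. They show
$$\Omega(\log t/\log\log t)\le d_0(K_t)\le t-1 .$$
For a related one-dimensional problem on Golomb rulers, Ma and Yi [9] found the threshold $t\le5$.

### New results

**Theorem 1.** There is an absolute constant $d_1$ such that, for every $d\ge d_1$ and every sequence $r=r(n)\ge0$, a.a.s. $\tau(G)\le2\nu(G)$.

Let $\mu_d$ be the law of the norm of a uniform point in the unit ball, so $\mu_d[0,s]=s^d$. A *random drawing* of $F$ is a random map $Y:V(F)\to\mathbb R^d$, not necessarily injective. Let $L_Y$ be the law of $|Y_i-Y_j|$, where $ij$ is an independent uniform edge of $F$. Define
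$$\pi_d(F)=\sup\{c:\ cL_Y\le\mu_d\text{ as measures, for some random drawing }Y\}.$$

**Theorem 2.** For all $F$, $d\ge1$ and $\delta>0$ there are $\kappa,\kappa'>0$ such that, if $\kappa n^{-1/d}\le r\le\kappa'$, then a.a.s.
$$\left|\frac{e(F)\,\nu_F(G)}{m}-\pi_d(F)\right|\le\delta .$$

Thus $d_0(F)=\min\{d:\pi_d(F)=1\}$.

**Theorem 3.**

(a) For every $d$, if $\pi_d(K_t)=1$ then $t\le d+5+4/d$.

(b) For all sufficiently large $d$, $\pi_d(K_t)=1$ if and only if $t\le d+4$. Moreover, $\pi_d(F)=1$ whenever $\chi(F)\le d+4$.

(c) For every $d$ and $F$ we have $\pi_d(F)\ge2^{-d}$, and $\lim_{t\to\infty}\pi_d(K_t)=2^{-d}$.

Parts (a) and (b) give
$$d_0(K_t)=t-4\qquad\text{for all sufficiently large }t.$$

So Question 1 is answered in all but finitely many dimensions, and Question 2 for all but finitely many cliques. The thresholds for "sufficiently large" are not made explicit. I do not settle Question 1 in small dimensions, including the plane.

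## 2. Proof of Theorem 1

We compare an online packing process with a triangle-free process, as in [2, 3], and analyse them on a Poisson tree, as in [4]. There are two new ideas. We scan the edges from longest to shortest. We also run the packing at a rate exactly proportional to the deletion rate of the triangle-free process.

### 2.1. Two algorithms on a tree of triangles

Put $v(u)=(1-u)^{-1/3}$ for $0\le u<1$. Then $\int_0^1v=3/2$ and $\int_0^1v^2=3$.

For $b>0$ define a random edge-labelled graph $\mathbb T_b$. Start with a root edge whose label is uniform on $[0,1)$. On an edge with label $u$, glue child triangles, each with a new apex. The ordered label pairs $(s,s')$ of their new edges form a Poisson process on $[0,1)^2$ of intensity
$$b\,v(u)v(s)v(s').$$
Repeat independently on every new edge.

Both algorithms scan the edges by increasing label, which we regard as time.

* **Cover.** Delete the current edge if it forms a triangle with two previously kept edges. Otherwise keep it.
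* **Packing.** Fix a measurable $\gamma:[0,1)\to[0,1]$. An edge with label $u$ is independently *active* with probability $\gamma(u)$. If it is active and forms at least one triangle with two earlier unused edges, pack a uniformly chosen such triangle. We then say that the edge *closes*.

In a finite graph, $\tau$ is at most the number of deleted edges, and $\nu$ is at least the number of closing edges.

**Locality.** Order the triangles by their largest label, breaking ties by independent uniform marks. Use these marks to make the uniform choices. A triangle is then packed exactly when its last edge is active and no earlier triangle sharing an edge with it is packed.

Hence, in either algorithm, the history of the root up to time $u<1$ depends only on *chains*. These are decreasing sequences of triangles, with all labels at most $u$, in which the first contains the root and consecutive ones share an edge.

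A chain reaching generation $j$ contains, in order, an ancestral line $T_1,\dots,T_j$. The triangles $T_2,T_4,\dots$ are edge-disjoint and their largest labels decrease. The expected number of such lines is therefore at most
$$\frac{(2b\,v(u)^3)^j}{\lfloor j/2\rfloor!},$$
which tends to 0. So both algorithms are well defined on $\mathbb T_b$. With probability tending to 1 as $j\to\infty$, the first $j$ generations determine whether the root is deleted and whether it closes, whatever lies beyond them.

**Proposition 4.** There are $b_*>0$ and $\theta>1/2$ such that, for every $0<b\le b_*$, some $\gamma$ gives
$$\Pr(\text{root closes})=\theta\,\Pr(\text{root is deleted})>0 .$$
For $b=b_*$, the root is deleted with probability $1/2$.

We prove this in the next two subsections.

### 2.2. The cover

The subtree of an edge evolves autonomously until its parent triangle is considered. By Poisson thinning, a root with label $u$ is kept with probability $e^{-A(u)}$, where
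$$A=bvK^2,\qquad K(u)=\int_0^uve^{-A}.$$
Put
$$k(u)=\int_0^ue^{-A},\qquad P=1-e^{-A},\qquad \bar K=K/k .$$
The function $A$ increases continuously from 0 to $\infty$, so $k$ is concave. The ratio $\bar K$ is a weighted average of $v$ over $[0,u]$, and
$$k\bar K'=(v-\bar K)e^{-A}\ge0. \tag{1}$$
Chebyshev's integral inequality gives $\bar K\le\bar K(1)\le3/2$.

The value $k(1)$ is continuous in $b$ and tends to 1 as $b\to0$. It tends to 0 as $b\to\infty$, because $k'\le e^{-bk^2}$. Let $b_*$ be the least $b$ with $k(1)=1/2$. From now on $b\le b_*$, so $k(1)\ge1/2$ and $k(u)\ge u/2$.

**Lemma 5.** There is an absolute $\theta\in(1/2,3/5]$ such that, for $0<u<1$, the quantity $y_\theta=(u-3\theta(u-k))/k$ is positive and satisfies
$$1-e^{-Ay_\theta^2}>\theta\,(1-e^{-A}). \tag{2}$$

*Proof.* Write $y=y_{1/2}=(3-u/k)/2$. We first show that
$$y\ge y^*(A):=\begin{cases}3/4,&A\le1,\\ 7/10,&1<A\le6/5,\\ \frac12+\frac1{3A^3},&A>6/5.\end{cases} \tag{3}$$
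The ratio $A/k^2=bv\bar K^2$ is nondecreasing. Hence
$$\frac u{k(u)}=\frac1{k(u)}\int_0^ue^{A(s)}\,dk(s)\le\int_0^1e^{A(u)z^2}dz=\sum_{j\ge0}\frac{A(u)^j}{j!\,(2j+1)} .$$
The series equals $1.462\ldots<3/2$ at $A=1$, and is less than $1.598<8/5$ at $A=6/5$. This gives the first two cases of (3).

For the third case, use $v^3=1/(1-u)$ to write
$$(2y-1)A^3=b^3K^5\bar K\cdot\frac{2k-u}{1-u}.$$
The function $2k-u$ is concave and nonnegative on $[0,1]$, so the last factor is nondecreasing. Thus $(2y-1)A^3$ is nondecreasing. When $A=6/5$ it exceeds $\frac25(\frac65)^3>\frac23$. This proves (3).

Next we show that
$$\inf_{A>0}\frac{1-e^{-Ay^*(A)^2}}{1-e^{-A}}>\frac12. \tag{4}$$
By concavity, $1-e^{-Az}\ge z(1-e^{-A})$ for $0\le z\le1$. So the ratio is at least $9/16$ for $A\le1$.

For $A>1$ we have $Ay^*(A)^2\ge A/6+1/4$. This is immediate for $A\le6/5$. For larger $A$, the AM–GM inequality gives
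$$Ay^*(A)^2\ge\frac A6+\Big(\frac A{24}+\frac A{24}+\frac1{3A^2}\Big)\ge\frac A6+\frac14 .$$
The ratio in (4) exceeds $1/2$ exactly when $Ay^*(A)^2>\log\frac2{1+e^{-A}}$. The right side is concave, and its tangent at $A=\log5$ gives
$$\log\frac2{1+e^{-A}}\le\frac A6+\log\frac53-\frac{\log5}6<\frac A6+0.243 .$$
The ratio also tends to 1 as $A\to\infty$, so (4) follows.

Finally, $u/k\le2$ and $y^*\ge1/2$ give
$$y_\theta\ge y-(3\theta-\tfrac32)\ge(4-6\theta)\,y^*(A).$$
By the same concavity inequality, replacing $y^*$ by $y_\theta$ multiplies the ratio in (4) by at least $(4-6\theta)^2$. So (2) holds for $\theta$ close enough to $1/2$. ∎

### 2.3. The packing

Let $p(u)$ be the probability that a root with label $u$ closes. For $s\le u$, let $f_u(s)$ be the probability that a root with label $s$ is still unused after time $u$. Put
$$x(u)=\int_0^uf_u(s)\,ds,\qquad H(u)=\int_0^uv(s)f_u(s)\,ds,\qquad B=bvH^2 .$$
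An edge scanned at time $u$ has a Poisson number of available child triangles, with mean $B(u)$. Hence
$$p=\gamma\,(1-e^{-B}). \tag{5}$$
We also claim that
$$f_u(s)=(1-p(s))\exp\Big(-v(s)\int_s^u\frac{2p}H\Big). \tag{6}$$

To see this, give the root label $s$. Its child triangles with labels $w>s$ and $s'<w$ have intensity $2bv(s)v(w)v(s')$. Say that such a triangle *claims* the root if it would be packed at time $w$, were the root still unused. This depends only on that triangle and its subtree, and has probability
$$f_w(s')\,\gamma(w)\,\mathbb E\frac1{1+\mathrm{Po}(B(w))}=f_w(s')\frac{p(w)}{B(w)} .$$
Integrating over $s'$, claims form a Poisson process of rate $2v(s)p(w)/H(w)$. They are independent of whether the root closes at time $s$. This proves (6).

**Choice of $\gamma$.** Consider the integral equation for $H$ given by (6), with (5) replaced by
$$p=\min\{\theta P,\,1-e^{-B}\}. \tag{7}$$
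Under either (5) or (7), both $p$ and $p/H$ are bounded Lipschitz functions of $H\ge0$, uniformly for $u$ in compact subsets of $[0,1)$. Picard iteration therefore gives a unique continuous solution $H$ in either case. Solve with (7) and set $\gamma=p/(1-e^{-B})$. By uniqueness, the algorithm with this $\gamma$ satisfies (7).

**The minimum in (7) is always $\theta P$.** As $u\to0$ we have $H/K\to1$, so $(1-e^{-B})/P\to1$. Thus $p=\theta P$ near 0. Suppose that $p=\theta P$ on $(0,u_1]$, where $u_1<1$. By continuity, it suffices to prove $1-e^{-B}>\theta P$ at $u_1$.

Differentiating with the help of (6) gives
$$x'=1-3p,\qquad H'=v(1-p)-\frac{2p}H\int_0^uv(s)^2f_u(s)\,ds .$$
So on $(0,u_1]$ we have $x=u-3\theta(u-k)=y_\theta k\le k$.

Since $1\le v(s)\le v(u)$, we have $v(s)^2\le(1+v(u))v(s)-v(u)$. The last integral is therefore at most $(1+v)H-vx$. For $\bar H=H/x$ this yields
$$x\bar H'\ge(v-\bar H)\big(1-p\,(3-2/\bar H)\big).$$
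Wherever $\bar H<\bar K$, we have $\bar H<3/2$ and hence $p(3-2/\bar H)\le\frac53\theta P\le P$. At such points, (1) gives
$$x\bar H'\ge(v-\bar K)e^{-A}=k\bar K'\ge x\bar K' .$$
Thus $\bar H-\bar K$ is nondecreasing wherever it is negative. It tends to 0 as $u\to0$, so $\bar H\ge\bar K$ on $(0,u_1]$.

Consequently $H/K\ge x/k=y_\theta$, and so $B\ge Ay_\theta^2$. Lemma 5 gives the required strict inequality at $u_1$.

Hence $p=\theta P$ throughout $(0,1)$. Integrating over $u$ proves Proposition 4. ∎

### 2.4. The geometric graph is locally $\mathbb T_b$

Label an edge of length $\ell r$ by $u=1-\ell^d$, so that $v(u)=\ell^{-d/3}$. Condition on two given vertices being adjacent and call this edge the root. The expected number of edges with a given property is $\mathbb Em$ times the probability that the root has it.

Fix $d$ and suppose $nr^d\to\lambda\in(0,\infty)$. Rescale by $1/r$. In any bounded region around the root, the configuration converges in total variation to the *Poisson model*: a root with uniform label, together with an independent Poisson process of intensity $\lambda$ in $\mathbb R^d$. This also holds in the cube, since the root is within $O(r)$ of the boundary with probability $o(1)$.

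Let $d\ge4$ and consider an edge $xy$ of length $\ell$ and label $u$. A point $z$ is described by $\ell_1=|z-x|$, $\ell_2=|z-y|$, and a unit vector $\omega\perp x-y$. Let $h$ be its distance from the line $xy$, and let $\sigma$ be the area of $S^{d-2}$. In these coordinates $\omega$ is uniform, and the volume element is
$$\sigma h^{d-3}\,\frac{\ell_1\ell_2}{\ell}\,d\ell_1\,d\ell_2 .$$
Put
$$Q=\frac{4\,\mathrm{area}(xyz)}{\sqrt3\,(\ell\ell_1\ell_2)^{2/3}},\qquad b(d,\lambda)=\frac{\lambda\sigma}{d^2}\Big(\frac{\sqrt3}2\Big)^{d-3},$$
with $Q=0$ if the lengths violate the triangle inequality. Substitute $h=\frac{\sqrt3}2Q\,\ell^{-1/3}(\ell_1\ell_2)^{2/3}$ and change variables to the labels $s,s'$ of $xz,yz$. The triangles on $xy$ then have intensity exactly
$$b(d,\lambda)\,Q^{d-3}\,v(u)v(s)v(s'). \tag{8}$$

Now $Q^3$ is the product of the sines of the three angles divided by $(\sqrt3/2)^3$. So $Q\le1$, with equality for equilateral triangles. For fixed labels the three lengths are $1-O(1/d)$, and $Q$ is smooth near its maximum. Hence $Q=1-O(d^{-2})$ and $Q^{d-3}\to1$.

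**Lemma 6.** In the Poisson model, retain each triangle independently with probability $q$. Let $d\to\infty$, with $\lambda$ and $q$ varying so that $q\,b(d,\lambda)\to b\in(0,\infty)$. For each fixed $j$, the labelled structure of retained triangles within $j$ steps of the root converges in total variation to the first $j$ generations of $\mathbb T_b$.

*Proof.* Explore breadth first. At an edge $xy$, reveal the undiscovered points $z$ for which $xyz$ is a retained triangle. We show by induction that, with probability $1-o(1)$, each step can be coupled with $\mathbb T_b$ and creates no adjacencies other than the edges of the tree. In particular, distances between discovered points are bounded and at least $1-o(1)$.

First ignore the conditioning from earlier steps. By (8) and dominated convergence, the intensity of the new label pairs converges in $L^1$ to that of $\mathbb T_b$. A new point has the form
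$$z=c+\tfrac{\sqrt3}2\,\omega+o(1),\qquad c=(x+y)/2,$$
where $\omega$ is a uniform unit vector perpendicular to $x-y$. For any discovered $a\notin\{x,y\}$,
$$|a-c|^2=\tfrac12|a-x|^2+\tfrac12|a-y|^2-\tfrac14|x-y|^2\ge\tfrac34-o(1).$$
Also $\langle\omega,a-c\rangle\to0$ in probability. Hence $|z-a|^2\ge3/2-o(1)$ in probability. So the new points within distance 1 of some such $a$ have total intensity $o(1)$. Similarly, two new points have squared distance $3/2+o(1)$ in probability.

Conditioning on earlier steps leaves the undiscovered points Poisson. It can only lower their intensity, and only in the common neighbourhoods of previously explored edges. Each such region lies within distance 1 of a discovered $a\notin\{x,y\}$. So the conditioning changes the intensity of the new points by $o(1)$ in $L^1$.

This completes the induction step. The first $j$ generations of $\mathbb T_b$ are almost surely finite, so the lemma follows. ∎

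Call $(d,\lambda)$ *good* if $\liminf(2\,\mathbb E\nu-\mathbb E\tau)/\mathbb Em>0$ along every sequence with $n\to\infty$ and $nr^d\to\lambda$.

**Proposition 7.** For all sufficiently large $d$, the pair $(d,\lambda)$ is good for every $\lambda\in(0,\infty)$.

*Proof.* Otherwise there are bad pairs with $d\to\infty$ and $b(d,\lambda)\to b\in[0,\infty]$. In each case below we let $n\to\infty$ first, and then let $d\to\infty$ along this sequence.

*Case $0<b\le b_*$.* Run both algorithms on $G$. Let $D>0$ be the probability that the root of $\mathbb T_b$ is deleted. Lemma 6 with $q=1$, locality and Proposition 4 give
$$\mathbb E\tau/\mathbb Em\le D+o(1),\qquad \mathbb E\nu/\mathbb Em\ge\theta D-o(1).$$

*Case $b>b_*$.* Take $q=b_*/b(d,\lambda)$ and run the packing algorithm using only retained triangles. This gives $\mathbb E\nu/\mathbb Em\ge\theta/2-o(1)$. A maximum cut gives $\tau\le m/2$.

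*Case $b=0$.* Let $T$ count triangles, and let $Z$ count pairs of triangles sharing an edge. By (8) and $\int v^2<\infty$, the ratio $\mathbb ET/\mathbb Em$ is asymptotic to $\frac98b(d,\lambda)$, while $\mathbb EZ/\mathbb Em=O(b(d,\lambda)^2)$. Also $\tau\le T$ and $\nu\ge T-Z$.

In every case the pairs are eventually good, a contradiction. ∎

Resampling one point changes each of $\nu$ and $\tau$ by at most the sum of its old and new degrees. When $nr^d\to\lambda$, the Efron–Stein inequality therefore shows that both variances are $O(n)$. Since $\mathbb Em=\Theta(n)$, goodness implies $\tau<2\nu$ a.a.s.

### 2.5. Radii bounded away from zero

Let $\nu^*$ be the fractional triangle packing number. The next lemma refines Krivelevich's bound $\tau\le2\nu^*$ [7]. Its proof is a variant of the dense case in Liu and Zeng [8, Section 3], and I claim no novelty for it.

**Lemma 8.** A graph containing a clique of order $w$ satisfies $\tau\le2\nu^*-w^2/1344+1$.

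*Proof.* Let $g$ be an optimal fractional triangle cover, so $\sum_eg(e)=\nu^*$. Put $D=\sum_e\operatorname{dist}(g(e),\{0,\frac12\})$.

Take a uniformly random bipartition of the vertices and a uniform $s\in[0,\frac13]$. Delete the non-crossing edges with $g\ge s$ and the crossing edges with $g\ge(1-s)/2$. A surviving triangle would have weight less than 1, so this is a cover. An edge is deleted with probability $3g/2$, $3g-\frac12$ or $1$, according as $g\le\frac13$, $\frac13\le g\le\frac12$ or $g\ge\frac12$. Hence
$$\tau\le2\nu^*-D/2. \tag{9}$$

The edge set $Z=\{g<\frac16\}$ is triangle-free. At most $2\nu^*+4D$ edges lie outside $Z$, and at most $6D$ edges have $g\ge\frac23$. If some vertex has at least $w/4$ $Z$-neighbours in the clique, let $S$ be the set of these neighbours. Otherwise let $S$ be the whole clique. In either case,
$$\lfloor|S|^2/4\rfloor-|Z\cap E(S)|\ge w^2/64-1 .$$
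Keep $Z\setminus E(S)$, together with the edges of a balanced cut of $S$ that have $g<\frac23$. No kept triangle lies inside $S$. Any other kept triangle would have two edges in $Z$, and so weight less than 1. Thus
$$\tau\le2\nu^*+10D-w^2/64+1 .$$
Adding 20 times (9) proves the lemma. ∎

*Proof of Theorem 1.* Fix $d$ as in Proposition 7. Passing to subsequences, we may assume that [1, Corollary 3] applies, or that $nr^d\to\lambda\in(0,\infty)$, or that $r\ge\kappa_3$. Section 2.4 handles the second case.

In the third case, the pigeonhole principle gives a clique of order $\Omega(n)$. Haxell and Rödl [6] proved that $\nu^*-\nu=o(n^2)$ uniformly over $n$-vertex graphs. So Lemma 8 gives $\tau<2\nu$ for large $n$. ∎

## 3. Proof of Theorem 2

If $cL_Y\le\mu_d$ with $c>0$, then all edges almost surely have length at most 1. Translate each component so that one of its vertices is at the origin. The drawings then lie in a compact set, and the inequality between measures is preserved by weak limits. So the supremum defining $\pi=\pi_d(F)$ is attained.

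Independent uniform points in a ball of radius $1/2$ have differences supported in the unit ball, with density at most $2^d/V_d$. Hence
$$\pi_d(F)\ge2^{-d}. \tag{10}$$

By [1, Lemma 7], the cube and torus graphs a.a.s. differ in at most a $(2d+o(1))r$ fraction of their edges. It therefore suffices to treat the torus. There the edge indicators are pairwise independent. By Chebyshev's inequality, $m\sim V_dr^dn^2/2$ and the empirical law of the edge lengths divided by $r$ tends to $\mu_d$, both in probability.

**Upper bound.** Let $f=|V(F)|$ and take $\kappa'<1/(2f)$. Every copy of $F$ lifts to $\mathbb R^d$ with the same edge lengths. Suppose that a packing covers a fraction $c_n$ of the edges. A uniform member of it, rescaled by $1/r$, is a random drawing $Y_n$. The measure $c_nL_{Y_n}$ is at most the empirical edge-length law. By compactness, $\limsup c_n\le\pi$ along any sequence of configurations whose edge-length laws tend to $\mu_d$. This gives the upper bound.

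**Lower bound.** We follow the discretisation strategy of [1] and use Kahn's theorem [5, Theorem 1.2]:

> For all $\ell$ and $\varepsilon>0$ there is $\sigma>0$ with the following property. Suppose a hypergraph with edges of size at most $\ell$ has a fractional matching in which the total weight on each pair of vertices is less than $\sigma$. Then it has a matching of size at least $1-\varepsilon$ times the total weight.

Fix a small $\varepsilon>0$. Tile the torus by cubes of side $s=1/\lceil1/(\varepsilon r)\rceil$. Give each cube $N=\lfloor ns^d\rfloor$ slots, and fill as many as possible with distinct points from that cube. Taking $\kappa$ large makes $N$ as large as we wish. The total number of slots is $M\ge(1-1/N)n$.

The expected number of empty slots in a cube is at most $\sqrt{ns^d}$. Moving one point changes the total number of empty slots by at most 1. By the bounded differences inequality, a.a.s. at most $\varepsilon M$ slots are empty. Fix such a configuration.

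Take an optimal random drawing and scale it by $r'=(1-2\sqrt d\,\varepsilon)r$. Apply a uniformly random orthogonal map and a uniform translation into the torus. Let each vertex independently choose a uniform slot in its cube, and call the resulting map $\phi$.

With probability at least $1-f\varepsilon-f^2/N$, the map $\phi$ is injective and uses only filled slots. It then gives a copy of $F$ in $G$, because each vertex moves by at most $\sqrt d\,s$.

Before slots are chosen, the endpoints of a uniform edge of $F$ have joint density at most $1/(\pi V_dr'^d)$. So for distinct slots $a,a'$,
$$\sum_{ij\in E(F)}\Pr\big(\{\phi(i),\phi(j)\}=\{a,a'\}\big)\le W:=\frac{2e(F)}{\pi V_dr'^dM^2}.$$
Weight each copy of $F$ by its probability divided by $W$. This is a fractional matching in the hypergraph on $E(G)$ formed by the copies of $F$.

Given that $ij$ is mapped to $\{a,a'\}$, any specified third slot is used with probability at most $f/N$. So the weight on any two edges of $G$ is at most $f/N$. For large $N$, Kahn's theorem gives
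$$e(F)\,\nu_F(G)\ge(1-\varepsilon)\Big(1-f\varepsilon-\frac{f^2}N\Big)\frac{\pi V_dr'^dM^2}2 .$$
For small $\varepsilon$ and large $\kappa$, this is a.a.s. at least $(\pi-\delta)m$. ∎

## 4. Proof of Theorem 3

Randomly permuting a drawing of $K_t$ gives every edge the same length law. Hence
$$\pi_d(F)\ge\pi_d(K_t)\qquad\text{whenever }\chi(F)\le t .$$
For (b), it therefore suffices to show that $\pi_d(K_{d+5})<1$ and $\pi_d(K_{d+4})=1$ for large $d$.

Define the *defect* of a pair at distance $\ell$ to be $X=\frac d2(1-\ell^2)$. Under $\mu_d$ it has density
$$\psi_d(x)=(1-2x/d)^{d/2-1},\qquad 0\le x\le d/2 .$$
As $d\to\infty$, $\psi_d(x)\to e^{-x}$ uniformly on bounded intervals. All moments converge too, since $\Pr(X>x)\le e^{-x}$.

### 4.1. Obstructions

We start with a trace argument of the kind used for perturbed identity matrices (see [11]).

Suppose that $Y$ is a random drawing of $K_t$ with $L_Y=\mu_d$, and that $k=t-d-1\ge1$. The space of affine dependencies
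$$\Big\{a\in\mathbb R^t:\ \sum a_i=0,\ \sum a_iY_i=0\Big\}$$
has dimension at least $k$. Let $\Pi$ be the orthogonal projection onto a measurably chosen $k$-dimensional subspace of it. Then
$$\Pi\mathbf 1=0,\qquad \operatorname{tr}\Pi=\sum_{i,j}\Pi_{ij}^2=k,\qquad\sum_{i,j}\Pi_{ij}|Y_i-Y_j|^2=0 .$$
For a uniform ordered pair $I\ne J$, put $S=-t\Pi_{IJ}$ and $D=|Y_I-Y_J|^2$. Using $\sum_i\Pi_{ii}^2\ge k^2/t$, we get
$$\mathbb ES=\frac k{t-1},\qquad\mathbb ES^2\le\frac{k(t-k)}{t-1},\qquad\mathbb E[SD]=0. \tag{11}$$

**Proof of (a).** By (11), $\operatorname{Var}S\le ktd/(t-1)^2$. Since $\mathbb ED=d/(d+2)$ and $\mathbb ED^2=d/(d+4)$,
$$\frac{\operatorname{Var}D}{(\mathbb ED)^2}=\frac4{d(d+4)} .$$
The covariance of $S$ and $D$ is $-\mathbb ES\,\mathbb ED$. Cauchy–Schwarz therefore gives $k\le4t/(d+4)$. Substituting $t=k+d+1$ yields $k\le4+4/d$. ∎

**Proof that $\pi_d(K_{d+5})<1$ for large $d$.** Suppose that $k=4$ occurs along a sequence $d\to\infty$. Put $X=\frac d2(1-D)$ and $W=2(X-1)$. The moments of the exponential law give
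$$\mathbb EW^2\to4,\qquad\mathbb EW^3\to16,\qquad\mathbb EW^6=O(1).$$
By (11), $\mathbb ES^2\le4$ and $\mathbb E[SW]=(d-2)\,\mathbb ES\to4$. Thus $\mathbb E(S-W)^2\to0$.

Fix $L>0$ and let $U=\{i:\Pi_{ii}\le L/t\}$. The event $\mathcal E=\{I,J\in U\}$ fails with probability at most $8/L$, and $|S|\le L$ on $\mathcal E$. By the Schur product theorem, $\sum_{i,j\in U}\Pi_{ij}^3\ge0$. Separating the diagonal terms gives
$$\mathbb E[S^3\mathbf 1_{\mathcal E}]\le L^3/(t-1)\to0 .$$
On $\mathcal E$ we have $|S^3-W^3|\le|S-W|(L+|W|)^2$. So Cauchy–Schwarz gives $\limsup\mathbb E[W^3\mathbf 1_{\mathcal E}]\le0$. It also gives $\mathbb E[W^3\mathbf 1_{\mathcal E^c}]\le C/\sqrt L$ for an absolute constant $C$. For large $L$ this contradicts $\mathbb EW^3\to16$. ∎

### 4.2. A random drawing of $K_{d+4}$

We build a large *core* with three affine dependencies, and attach a small regular simplex whose side length is arbitrary. All pairs outside the simplex will have a combined defect density below $\psi_d$. The simplex then supplies the missing mass exactly.

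**Step 1: splitting the exponential law.** Let $q(z)=\log\frac2{1+z}$. If $z$ is uniform on $(-1,1)$, then $q(z)$ has law $\mathrm{Exp}(1)$. For a small constant $\varepsilon>0$ put
$$z_1=1-\frac{\varepsilon^2}2,\qquad c=\frac{1-\varepsilon^2}{z_1}<1,\qquad z_0=\frac{2\varepsilon(1-\varepsilon)}c .$$
Let $\alpha$ be the law of $q(z)$ given $z_0\le|z|\le z_1$, and let $\beta$ be its law given $|z|\le z_0$. Both have bounded support, and $\beta$ is supported in $[0,1]$. Since $c(z_1-z_0)=(1-\varepsilon)^2$,
$$(1-\varepsilon)^2\alpha+2\varepsilon(1-\varepsilon)\beta\le c\cdot\mathrm{Exp}(1). \tag{12}$$
Put $\eta=\frac1{2(1-\varepsilon)}$. Integrating $(x-1)^2$ against (12) gives
$$\operatorname{Var}\alpha\le4c\eta^2<4\eta^2. \tag{13}$$

Let $s$ be uniform on $[-1,1]$, and set
$$g(s)=q\big(\operatorname{sgn}(s)\,(z_0+(z_1-z_0)|s|)\big).$$
Then $g(s)$ has law $\alpha$. We have $z_0=2\varepsilon+O(\varepsilon^2)$, $\int_0^1z\operatorname{artanh}z\,dz=\frac12$ and $\int_0^1\operatorname{artanh}z\,dz=\log2$. Therefore
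$$-\mathbb E[sg(s)]=\frac1{(z_1-z_0)^2}\int_{z_0}^{z_1}(z-z_0)\operatorname{artanh}z\,dz=\frac12+2(1-\log2)\,\varepsilon+o(\varepsilon).$$
On the other hand $\eta=\frac12+\frac\varepsilon2+o(\varepsilon)$. Since $\log2<3/4$, we can fix $\varepsilon<1/10$ with $-\mathbb E[sg(s)]>\eta$.

Now replace $g(s)$ by $g(-s)$ on $[-a,a]$. This preserves its law. As $a$ goes from 0 to 1, $\mathbb E[sg(s)]$ varies continuously and changes sign. So we may assume that $g$ is bounded and nonnegative, has finitely many discontinuities, and satisfies
$$g(s)\sim\alpha,\qquad\mathbb E[sg(s)]=-\eta .$$

**Step 2: the core.** Let $d\to\infty$, and take a multiple $N$ of 48 with $N=(1-\varepsilon)d+O(1)$. Let $\Gamma$ be the group of the 48 signed $3\times3$ permutation matrices. Apply every element of $\Gamma$ to the first $N/48$ terms of an equidistributed sequence on $S^2$. This gives a list $\omega_1,\dots,\omega_N$, on whose indices $\Gamma$ acts. Define
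$$M_{ij}=g(\langle\omega_i,\omega_j\rangle)\quad(i\ne j),\qquad M_{ii}=0 .$$

The inner product of a fixed unit vector with a uniform point of $S^2$ is uniform on $[-1,1]$. So the empirical law of the entries of $M$ tends to $\alpha$. By equidistribution and rotational symmetry,
$$\frac1N\sum_jM_{ij}\,\omega_j=-\eta\,\omega_i+o(1)\qquad\text{uniformly in }i. \tag{14}$$

For $a=1,2,3$, let $E_a\subset\mathbb R^N$ consist of the vectors that are odd under the $a$-th coordinate reflection and even under the other two. These spaces are mutually orthogonal and orthogonal to $\mathbf 1$. Since $M$ commutes with $\Gamma$, they are $M$-invariant, and $M$ has the same spectrum on each.

The vector of first coordinates of the $\omega_i$ lies in $E_1$ and has squared norm $N/3$. By (14), $M$ has an eigenvalue $-\eta_NN$ on $E_1$, with $\eta_N\to\eta$. This eigenvalue thus has three independent eigenvectors orthogonal to $\mathbf 1$.

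We claim that it is the least eigenvalue. Testing against $\mathbf 1$ shows that the largest eigenvalue is at least $N(\int x\,d\alpha-o(1))$. Also $\operatorname{tr}M^2=N^2(\int x^2d\alpha+o(1))$. Apart from these four, every eigenvalue therefore has square at most
$$N^2\big(\operatorname{Var}\alpha-3\eta^2+o(1)\big),$$
which is less than $\eta_N^2N^2$ by (13). This proves the claim.

Hence $I+M/(\eta_NN)$ is positive semidefinite. It is the Gram matrix of unit vectors $y_1,\dots,y_N$, and its kernel gives three independent affine dependencies among them.

Fix $h\in(0,1)$ with $ce^h<1$, and let $\xi$ be uniform on $[0,h]$. The core consists of the points $\sqrt{1/2-\xi/d}\;y_i$. The pair $ij$ has defect
$$M'_{ij}+\xi\Big(1-\frac{2M'_{ij}}d\Big),\qquad\text{where }M'=\frac d{2\eta_NN}M=(1+o(1))M. \tag{15}$$

**Step 3: the simplex.** Put $t=d+4$ and $p=t-N\sim\varepsilon d$. Let $\zeta$ have law $\beta$, independently of $\xi$.

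A regular simplex with $p$ vertices and any side length $\ell\in[0,1]$ has squared circumradius at most $\frac12-\frac1{2p}\le\frac12-\frac3d$. We may therefore place it, in a space orthogonal to the core, so that each vertex has squared norm
$$\frac12-\frac{2\zeta+\xi}d .$$
Every pair between the core and the simplex then has defect $\zeta+\xi$, whatever $\ell$ is.

The $t$ points still have three independent affine dependencies. Their affine span thus has dimension at most $t-4=d$, so they give a drawing in $\mathbb R^d$.

**Step 4: matching the law.** Choose a uniform pair among the $t$ points. Consider the contribution to its defect law from pairs not contained in the simplex. This contribution is supported in a bounded subinterval of $[0,\infty)$ that does not depend on $d$.

By (15), each core defect is uniform on an interval of length $h+o(1)$ starting at $M'_{ij}$. The empirical distribution function of the $M'_{ij}$ converges uniformly to that of $\alpha$, because $\alpha$ has no atoms. So the density of the contribution converges uniformly to that of
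$$\big((1-\varepsilon)^2\alpha+2\varepsilon(1-\varepsilon)\beta\big)*\mathrm{Unif}[0,h].$$
By (12), the limit is at most $ce^he^{-x}$. Since $ce^h<1$, the contribution is everywhere at most $\psi_d$ once $d$ is large.

The remainder is a nonnegative measure on $[0,d/2]$, of mass exactly $\binom p2/\binom t2$. Choose the defect of the side length $\ell$ from this remainder, normalised to a probability measure. The resulting random drawing has $L_Y=\mu_d$. So $\pi_d(K_{d+4})=1$, and (b) is proved. ∎

### 4.3. Proof of (c)

The lower bound is (10). For the upper bound, take an optimal random drawing of $K_t$ and apply a uniformly random orthogonal map. For a uniform pair $I\ne J$, the difference $Y_I-Y_J$ has density at most $1/(\pi_d(K_t)V_d)$.

Let $\varphi$ be the uniform probability density on the ball of radius $\varepsilon$ about the origin, and put $f=\frac1t\sum_i\varphi(\cdot-Y_i)$. The support of $f$ has diameter at most $1+2\varepsilon$. By the isodiametric inequality, its volume is at most $V_d(\frac12+\varepsilon)^d$. Cauchy–Schwarz now gives
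$$\frac1{V_d(\frac12+\varepsilon)^d}\le\mathbb E\|f\|_2^2\le\frac{\|\varphi\|_2^2}t+\mathbb E\,(\varphi*\varphi)(Y_I-Y_J)\le\frac{\|\varphi\|_2^2}t+\frac1{\pi_d(K_t)V_d}.$$
Letting $t\to\infty$ and then $\varepsilon\to0$ gives $\limsup_t\pi_d(K_t)\le2^{-d}$. ∎
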